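\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Qtbar}{\overline{\QQ(t)}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\Agr}{\mathcal{A}_{g,[r]}}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unstable Hodge bundles and powers of abelian varieties]{Unstable Hodge bundles and abelian varieties over $\overline{\mathbb{Q}(t)}$ with no power isogenous to a Jacobian}
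\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\geq 8$, we construct an abelian variety of dimension $g$ over $\Qtbar$ that has maximal monodromy and none of whose powers is isogenous to a Jacobian. This gives one short proof of both main theorems of de Gaay Fortman and Shankar, and removes the bound on the exponent from the second. The proof tests an elementary inequality of Xiao on complete intersection curves in the projectivized Hodge bundle.
\end{abstract}

\maketitle

\section{Introduction}

A very general complex abelian variety of dimension $g\geq 4$ is not isogenous to a Jacobian. Over a countable field, examples are harder to find. Over $\Qbar$ they were first obtained by Chai--Oort and Tsimerman \cite{CO,Ts}, and later by Masser--Zannier and Shankar--Tsimerman \cite{MZ,ST}. Throughout, Jacobians of stable curves of compact type count as Jacobians.

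One can ask for more, namely that no power $A^n$ with $n\geq1$ be isogenous to a Jacobian. De Gaay Fortman and Schreieder \cite{dGFSc} found such $A$ over $\CC$ in every dimension $g\geq4$. Over $\Qtbar$, de Gaay Fortman and Shankar proved two results, both for $g\geq16$ a power of $2$. First, there is a $g$-dimensional abelian variety with no power isogenous to a Jacobian \cite[Theorem 1.1]{dGFSh}. Second, for each $N$ there is a Hodge generic one for which this holds for all exponents $n\leq N$ \cite[Theorem 1.2]{dGFSh}. Here a point of the moduli space $\Ag$ of principally polarized abelian varieties is \emph{Hodge generic} if the only special subvariety containing it is $\Ag$.

We prove the following statement, which contains both results.

\begin{theorem}\label{theorem:main}
For every $g\geq 8$, there is a Hodge generic point $x=[A]\in\Ag(\Qtbar)$ such that $A^n$ is not isogenous to a Jacobian for any $n\geq1$. Given $r\geq3$, one can take $A$ to be the geometric generic fiber of the universal family over a curve with maximal monodromy in the level $r$ moduli space $\Agr$.
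\end{theorem}

\subsection{Outline of proof}
Let $E$ be the Hodge bundle of a semi-abelian scheme over a smooth projective curve, and assume that the geometric generic fiber $A$ is a simple abelian variety of dimension $g$. Isogenies do not change $E$, and passing to $A^n$ replaces $E$ by $E^{\oplus n}$. If some $A^n$ is isogenous to a Jacobian, an intersection computation on the resulting fibered surface gives
\[
(g-1)\deg(L)\leq 6\deg(E)
\]
for every line subbundle $L\subset E$ of positive degree (Proposition \ref{proposition:bound}). For $g\geq 8$, it therefore suffices to find a family with maximal monodromy and $\deg(L)>\frac67\deg(E)$.

The product of a varying elliptic curve and a constant abelian variety has $\deg(L)=\deg(E)$. We show that families with maximal monodromy come arbitrarily close to this (Proposition \ref{proposition:curve}). To find them, we work on the space of lines $L$ in the Hodge bundle over a compactification of $\Agr$. There the class $c_1(E/L)$ is nef and has top self-intersection zero, so it has small degree on suitable complete intersection curves. These curves have maximal monodromy by the Lefschetz theorem.

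The proofs in \cite{dGFSh} rest on Shimura curves of Mumford type, on the strict Arakelov inequality of Lu and Zuo \cite{LZ}, and on a study of the degrees of Hecke translates. None of these is needed here. The results we quote are classical, and we state them where they are used. Our examples differ from those in \cite{dGFSh}, and we make no claim about the curves of Mumford type themselves.

\subsection{Acknowledgement of earlier work}
The idea of using a numerical inequality for Hodge bundles that survives isogenies and powers is taken from \cite[Section 4]{dGFSh}, as is the reduction to smooth curves. The inequality on the fibered surface, and the argument for it, go back to Xiao \cite{Xi}; see \cite[Remark 1.3]{CLTZ}. Chen--Lu--Zuo \cite{CLZ} and Chen--Lu--Tan--Zuo \cite{CLTZ} used it to exclude certain Shimura varieties from the Torelli locus, in the latter paper by restricting to complete intersection curves. A refinement also enters J.~Chen's recent preprint on the Coleman--Oort conjecture for $g\geq1000$ \cite[Proposition 2.1]{Ch}.

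In those works the instability of the Hodge bundle comes from a proper special subvariety. What we add is that it also occurs along curves with maximal monodromy. The way we pass from a nef class to such curves is an elementary case of the duality between divisors and movable curves \cite{BDPP}.

\section{Notation and conventions}

Varieties are irreducible and defined over $\Qbar\subset\CC$, unless another field is named. Fundamental groups are those of the spaces of complex points. For a curve $C$, we identify an algebraic closure of $\Qbar(C)$ with $\Qtbar$, as an extension of $\Qbar$.

Fix $g\geq2$ and $r\geq3$. We write $\Agr$ for the fine moduli space of principally polarized abelian varieties of dimension $g$ with symplectic level $r$ structure. Its dimension is $d=g(g+1)/2$, and its fundamental group is the principal congruence subgroup $\Gamma(r)\subset\Sp_{2g}(\ZZ)$. A morphism $Z\to\Agr$ has \emph{maximal monodromy} if $\pi_1(Z)\to\Gamma(r)$ is onto. This implies the corresponding condition on \'etale fundamental groups, which is the one used in \cite{dGFSh}.

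The \emph{Hodge bundle} of a semi-abelian scheme $G\to Z$ with zero section $e$ is the vector bundle $E_G=e^*\Omega^1_{G/Z}$. It commutes with base change and takes products to direct sums. For a vector bundle $V$, we denote by $\pi\colon\PP(V)\to Z$ the bundle of \emph{lines} in $V$, so that $\OO(-1)\subset\pi^*V$.

\section{Curves with unstable Hodge bundle}

This section constructs the families that provide our examples.

\begin{proposition}\label{proposition:curve}
Let $0<\epsilon<1$. There exist a smooth projective curve $C$, a semi-abelian scheme $G\to C$ and a line subbundle $L\subset E_G$ with the following properties.
\begin{enumerate}
\item\label{item:monodromy} Over a dense open subset $C^\circ\subset C$, the scheme $G$ is the pull-back of the universal family along a morphism $C^\circ\to\Agr$ with maximal monodromy.
\item\label{item:degree} We have $\deg(L)>(1-\epsilon)\deg(E_G)\geq0$.
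\end{enumerate}
\end{proposition}

\subsection{The projectivized Hodge bundle}
Choose a smooth projective toroidal compactification $Y$ of $\Agr$ with simple normal crossing boundary. The universal family extends to a semi-abelian scheme $\mathcal G\to Y$, see \cite[IV.6.7 and V.5.8]{FC}. Put $\EE=E_{\mathcal G}$. We use two standard properties of this bundle.

\begin{enumerate}
\item[(a)] \emph{Semipositivity.} The vector bundle $\EE$ is nef. This is the Fujita--Zucker--Kawamata theorem \cite[\S4]{Ka}, see also \cite{FF}. It applies because the weight one variation of Hodge structure on $\Agr$ has unipotent monodromy around the boundary, and $\EE$ is the canonical extension of its Hodge subbundle $F^1$ \cite[Chapter VI]{FC}.

\item[(b)] \emph{Hirzebruch--Mumford proportionality.} Let $\check Y$ be the $d$-dimensional Grassmannian of Lagrangian subspaces of a symplectic space $\CC^{2g}$, and let $U$ be its tautological subbundle. There is a constant $\kappa>0$ such that each Chern number of $\EE$ on $Y$ is $\kappa$ times the corresponding Chern number of $U^\vee$ on $\check Y$. See \cite[Theorem 3.2]{Mu1} or \cite[Sections 5 and 6]{vdG}.
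\end{enumerate}

Let $P=\PP(\EE)$, a smooth projective variety of dimension $m=d+g-1$. On $P$, consider the divisor classes
\[
\lambda=c_1(\pi^*\EE),\qquad \xi=c_1\bigl(\pi^*\EE/\OO(-1)\bigr)=\lambda+c_1(\OO(1)).
\]
Pull-backs, quotients and determinants of nef bundles are nef, so $\lambda$ and $\xi$ are nef by (a).

\begin{lemma}\label{lemma:numbers}
We have $\xi^{g-1}\lambda^d>0$ and $\xi^m=0$.
\end{lemma}

\begin{proof}
The class $\xi$ restricts to the hyperplane class on each fiber of $\pi$. Hence $\xi^{g-1}\lambda^d=c_1(\EE)^d=\kappa\, c_1(U^\vee)^d$. This is positive, since $\det(U^\vee)$ defines the Pl\"ucker embedding of $\check Y$.

Expanding $(\lambda+c_1(\OO(1)))^m$ and pushing forward to $Y$ expresses $\xi^m$ as a linear combination of Chern numbers of $\EE$, by a formula that is the same for every bundle of rank $g$. By (b), it therefore suffices to prove the vanishing with $(\check Y,U^\vee)$ in place of $(Y,\EE)$.

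A point of $\PP(U^\vee)$ consists of a Lagrangian $W\subset\CC^{2g}$ and a line in $W^\vee$. That line is the annihilator of a hyperplane $W'\subset W$, and the quotient of $W^\vee$ by it is $(W')^\vee$. Thus $\pi^*U^\vee/\OO(-1)$ is the pull-back of a vector bundle along
\[
q\colon\PP(U^\vee)\longrightarrow \mathrm{Gr}(g-1,\CC^{2g}),\qquad (W'\subset W)\longmapsto W'.
\]
The Lagrangians containing a given isotropic $W'$ are parametrized by $\PP((W')^\perp/W')\simeq\PP^1$. So the image of $q$ has dimension $m-1$, and the $m$-th power of any divisor class pulled back along $q$ is zero.
\end{proof}

\subsection{Complete intersection curves}
We use the theorems of Bertini and Lefschetz in the following form \cite[Part II, \S5.1]{GM}. If $V\subset\PP^M_\CC$ is a smooth locally closed subvariety of dimension at least two, then a general hyperplane section $V'$ is smooth and connected, and $\pi_1(V')\to\pi_1(V)$ is onto. The hyperplane can be chosen over $\Qbar$, because the $\Qbar$-points of the dual projective space are dense.

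\begin{proof}[Proof of Proposition \ref{proposition:curve}]
Let $j\geq0$ be the smallest integer with $\xi^{m-j}\lambda^j>0$. By Lemma \ref{lemma:numbers}, it exists and $1\leq j\leq d$. By minimality of $j$, we have
\[
(\epsilon\lambda-\xi)\cdot\xi^{m-j}\lambda^{j-1}\geq\epsilon\,\xi^{m-j}\lambda^j>0.
\]
Fix an ample class $H$ on $P$. By continuity, a small rational number $s>0$ satisfies
\begin{equation}\label{equation:perturbed}
(\epsilon\lambda-\xi)\cdot(\xi+sH)^{m-j}(\lambda+sH)^{j-1}>0.
\end{equation}
Since $\xi$ and $\lambda$ are nef, the classes $\xi+sH$ and $\lambda+sH$ are ample. Choose a very ample multiple of each. Cut $P$ successively by $m-j$ general members of the first linear system and $j-1$ general members of the second, all defined over $\Qbar$. At each step, apply Bertini and Lefschetz both to the projective variety and to its intersection with $P^\circ=\pi^{-1}(\Agr)$. We obtain a smooth projective curve $C\subset P$ such that $C^\circ=C\cap P^\circ$ is non-empty and $\pi_1(C^\circ)\to\pi_1(P^\circ)$ is onto. As $P^\circ\to\Agr$ is a projective bundle, $\pi_1(P^\circ)=\Gamma(r)$. Hence the pull-back $G$ of $\mathcal G$ to $C$ satisfies \eqref{item:monodromy}.

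Let $L=\OO(-1)|_C\subset E_G$. Then $\deg(E_G)=\lambda\cdot C\geq0$, and \eqref{equation:perturbed} says that $\xi\cdot C<\epsilon\,\lambda\cdot C$. Therefore
\[
\deg(L)=(\lambda-\xi)\cdot C>(1-\epsilon)\deg(E_G),
\]
which is \eqref{item:degree}.
\end{proof}

\section{Semi-abelian schemes with a power isogenous to a Jacobian}

We now bound the instability of the Hodge bundle when a power of the geometric generic fiber is isogenous to a Jacobian. In this section, $C$ is any smooth projective curve.

\subsection{Hodge bundles and isogenies}
The following well-known fact is where we need characteristic zero.

\begin{lemma}\label{lemma:isogeny}
Let $G_1$ and $G_2$ be semi-abelian schemes over $C$ whose generic fibers are abelian varieties, isogenous over $\Qbar(C)$. Then $E_{G_1}\simeq E_{G_2}$.
\end{lemma}

\begin{proof}
Choose isogenies in both directions whose two composites are multiplication by an integer $a\geq1$. They extend uniquely to homomorphisms over $C$, because $C$ is normal \cite[I.2.7]{FC}. The two composites of the induced maps between $E_{G_1}$ and $E_{G_2}$ are multiplication by $a$, which is invertible.
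\end{proof}

\subsection{Xiao's bound for powers}
Let $f\colon S\to C$ be a semistable family of curves of genus at least two, with smooth generic fiber, such that the surface $S$ is smooth, projective and relatively minimal. Write $\omega=\omega_{S/C}$. We recall three classical facts.

\begin{enumerate}
\item[(i)] The group scheme $\Pic^0_{S/C}$ is semi-abelian with Lie algebra $R^1f_*\OO_S$ \cite[Theorems 9.4/1 and 8.4/1]{BLR}. By duality, its Hodge bundle is $f_*\omega$.
\item[(ii)] The line bundle $\omega$ is nef \cite{Ar,Be}.
\item[(iii)] Noether's formula reads $12\deg(f_*\omega)=\omega^2+\delta$, where $\delta\geq0$ is the number of nodes in the fibers of $f$ \cite[Theorem 5.10]{Mu2}.
\end{enumerate}

\begin{proposition}\label{proposition:bound}
Let $G\to C$ be a semi-abelian scheme whose geometric generic fiber $A$ is a simple abelian variety of dimension $g\geq2$. Assume that $A^n$ is isogenous to a Jacobian for some $n\geq1$. Then every line subbundle $L\subset E_G$ of positive degree satisfies
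\[
(g-1)\deg(L)\leq6\deg(E_G).
\]
\end{proposition}

\begin{proof}
The Jacobian of a curve of compact type is the product of the Jacobians of its components. Since $A$ is simple, each non-zero factor is isogenous to a power of $A$. After changing $n$, we may thus assume that $A^n$ is isogenous to the Jacobian of a smooth projective curve $X$ over $\Qtbar$, of genus $ng\geq2$.

Pulling back to a finite cover of $C$ multiplies $\deg(L)$ and $\deg(E_G)$ by the degree of the cover. By the semistable reduction theorem, we may therefore assume that $X$ and the isogeny are defined over $\Qbar(C)$, and that the minimal regular model $f\colon S\to C$ of $X$ is semistable. Then (i) and Lemma \ref{lemma:isogeny} give
\[
f_*\omega\simeq E_G^{\oplus n}.
\]
In particular $L$ embeds in $f_*\omega$. By adjunction we get a non-zero map $f^*L\to\omega$, so that $\omega\otimes f^*L^{-1}\simeq\OO_S(D)$ for a divisor $D\geq0$. Using (ii) and then (iii), we find
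\[
0\leq\omega\cdot D=\omega^2-(2ng-2)\deg(L)\leq 12n\deg(E_G)-(2ng-2)\deg(L).
\]
As $2ng-2\geq2n(g-1)$ and $\deg(L)>0$, dividing by $2n$ finishes the proof.
\end{proof}

\section{Powers over curves with maximal monodromy}

It remains to combine the two propositions.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $g\geq8$, and take $C$, $G$ and $L$ as in Proposition \ref{proposition:curve} with $\epsilon=1/7$. The closure of the image of $C^\circ$ in $\Agr$ is a curve with maximal monodromy. Let $A$ be the geometric generic fiber of $G$, and let $x=[A]\in\Ag(\Qtbar)$. We will use twice that every subgroup of finite index in $\Gamma(r)$ is Zariski dense in $\Sp_{2g}$.

We first check that $x$ is Hodge generic. By \cite[Proposition 7.5]{De}, the Mumford--Tate group of the fiber $G_c$ at a very general point $c\in C^\circ(\CC)$ contains a subgroup of finite index of the monodromy group $\Gamma(r)$. It thus contains $\Sp_{2g}$ as well as the scalars, and so equals $\GSp_{2g}$. A special subvariety containing $x$ contains the image of $C^\circ$, hence the point $[G_c]$, and is therefore all of $\Ag$.

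Next, $A$ is simple. Indeed, an endomorphism of $A$ spreads out over a connected finite \'etale cover of a dense open subset of $C^\circ$. Its action on the first homology of a fiber then commutes with a subgroup of finite index in $\Gamma(r)$, so it is a scalar. Thus $\End(A)=\ZZ$.

Finally, Proposition \ref{proposition:curve} gives $\deg(L)>0$ and
\[
(g-1)\deg(L)\geq7\deg(L)>6\deg(E_G).
\]
By Proposition \ref{proposition:bound}, no power of $A$ is isogenous to a Jacobian.
\end{proof}

\begin{remark}
Since $E_G$ is nef, every line subbundle satisfies $\deg(L)\leq\deg(E_G)$. So Proposition \ref{proposition:bound} gives no obstruction when $g\leq7$, and our argument does not treat the dimensions $4\leq g\leq7$.
\end{remark}

\end{document}
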